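# Learning Interacting Bosons at Any Temperature by Nodewise Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of an extended Bose–Hubbard Hamiltonian on $p$ modes from copies of its thermal state, when the interaction graph is unknown. Earlier guarantees for this task require bounded local terms or a Gaussian state. We estimate the coupling matrices row by row, using a nodewise Lasso whose regressors are operators. At every fixed temperature and accuracy, $O(\log p)$ copies, single-mode homodyne measurements, and polynomial classical time suffice to recover the couplings and the graph. No geometry is assumed, and the order $\log p$ is optimal. With a quantum computer, the same regression recovers any bounded-degree model to accuracy $\varepsilon$ at a cost polynomial in $p$ and $1/\varepsilon$.

## 1 Introduction

Recovering the interactions of a many-body system from its equilibrium state is the quantum counterpart of estimating a precision matrix. In this paper, we show that this can be done efficiently, at every temperature, for the extended Bose–Hubbard model, the standard model of interacting lattice bosons. We write $p$ for the number of modes and $n$ for the number of copies of the state.

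Our starting point is the nodewise regression of Meinshausen and Bühlmann (2006), as used by Callot, Caner, Önder and Ulasan (2021) for large portfolios. Each row of a precision matrix solves a regression problem. It can therefore be estimated by the Lasso, with no need to estimate and invert the whole covariance matrix. We replace the inverse of a covariance matrix by the logarithm of a quantum state.

There are two main lines of earlier work on learning from thermal states. The first concerns qubits. For a known graph, Anshu et al. (2021) give a polynomial sample bound, Haah et al. (2022) an optimal algorithm at high temperature, and Bakshi et al. (2024) a polynomial-time algorithm at any temperature. Chen et al. (2025) and Yang (2026) obtain nearly optimal bounds on lattices. Unknown graphs are learned by Lewis et al. (2026) at high temperature, and by Bergamaschi (2026) on lattices at any temperature. All of these results assume local terms of bounded norm.

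The second line concerns bosons without interactions. Fanizza et al. (2024) learn quadratic Hamiltonians and their graphs, using the fact that such a Hamiltonian is a function of the covariance matrix. Neither line covers interacting bosons, whose terms are unbounded and whose thermal states are not Gaussian. These systems can be learned from controlled time evolution (Li et al., 2024). We know of no efficiency guarantee for learning them from thermal states, even for a known graph at high temperature.

This paper makes three contributions. First, for an unknown graph of bounded degree, we estimate all coefficients to any fixed accuracy from $O(\log p)$ copies. The measurements act on single modes and are not adaptive, and the exponent of $p$ in the running time does not depend on the temperature.

Second, we recover the couplings between modes, and hence the graph, from $O(\log p)$ copies with no bound on the degree. This covers summable long-range interactions.

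Finally, we obtain accuracy $\varepsilon$ for bounded degree at a cost polynomial in $p$ and $1/\varepsilon$, using a quantum computer. We do not obtain logarithmic dependence on $p$ and polynomial dependence on $1/\varepsilon$ simultaneously.

Section 2 derives the regression and the estimator. Section 3 states the assumptions and results, and Section 4 concludes. The proofs are in the Appendix.

## 2 Nodewise Regression for Thermal States

We first derive an exact formula for a row of coefficients, then describe its estimation, and then compare it with other methods. We begin with notation.

Mode $j$ has basis $|0\rangle,|1\rangle,\dots$, annihilation operator $a_j$, and number operator $N_j=a_j^\dagger a_j$. For a set $A$ of modes, $N_A=\sum_{j\in A}N_j$. The Hamiltonian and the state are
$$H=\sum_{j,k}T_{jk}a_j^\dagger a_k+\sum_{j,k}V_{jk}N_jN_k,\qquad \rho=\frac{e^{-H}}{\operatorname{tr}e^{-H}},\tag{2.1}$$
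with $T$ Hermitian and $V$ real symmetric. The inverse temperature and chemical potentials are absorbed in $T$ and $V$. Two distinct modes form an edge if $(T_{jk},V_{jk})\ne0$. We write $\mathbb EX=\operatorname{tr}(\rho X)$.

The operator $H$ preserves the total particle number, and each number sector is finite-dimensional. Choose an eigenbasis within the sectors, with energies $E_\alpha$ and probabilities $\rho_\alpha$. Identify operators with their matrices in this basis, and set
$$\langle X,Y\rangle=\mathbb E(X^\dagger Y)=\sum_{\alpha,\alpha'}\rho_{\alpha'}\overline{X_{\alpha\alpha'}}\,Y_{\alpha\alpha'},\qquad \|X\|^2=\langle X,X\rangle .$$
Let $K$ multiply the entry $(\alpha,\alpha')$ by $\nu=E_\alpha-E_{\alpha'}$. Functions of $K$, such as $\Delta=e^{-K}$, also act entrywise.

A *unit* is an operator $P=\bigotimes_{j\in A}|\mu_j\rangle\langle\mu_j'|$ that acts as the identity outside its nonempty support $A$. An operator is *admissible* if it is a polynomial in units and in the $a_j,a_j^\dagger$. For admissible operators,
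$$KX=[H,X],\qquad \langle X,\Delta Y\rangle=\mathbb E(YX^\dagger).\tag{2.2}$$
Under the assumptions of Section 3.1, $\|X\|$ and $\|X^\dagger\|$ are finite, so the sums defining these inner products converge absolutely. The letters $C,c$ denote positive constants that depend only on the known parameters $J,\gamma,M$ of that section. Further dependence is shown by a subscript.

### 2.1 Derivation of the Row Formula

For a centered random vector $r$, row $j$ of the precision matrix minimizes $\mathbb E(v'r)^2-2v_j$. This is nodewise regression with the coefficients divided by the residual variance. For an admissible $B$ and $0<t<1$, we consider the analogous loss
$$(1-t)\,\mathbb E(q^\dagger q)+t\,\mathbb E(qq^\dagger)-2\operatorname{Re}\mathbb E[q^\dagger,B].\tag{2.3}$$
It involves only expectations in $\rho$. By (2.2), it is minimized by
$$q_B(t)=G_t^{-1}(1-\Delta)B,\qquad G_t=1-t+t\Delta .$$
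For a trial function $q(t)$, define the excess risk
$$R_B(q)=\int_0^1t(1-t)\,\big\langle q-q_B,\;G_t(q-q_B)\big\rangle\,dt .$$

If $V=0$ and $B=a_j$, then $-q_B(t)$ is linear in $a_1,\dots,a_p$. Its coefficients form row $j$ of $(\Sigma+tI)^{-1}$, where $\Sigma=(e^T-I)^{-1}$ is the covariance matrix. With interactions, $q_B$ is nonlinear and may involve every mode.

To pass from $q_B$ to the coefficients, we use the identity
$$\frac{t(1-t)(1-x)^2}{1-t+tx}=t+(1-t)x-\frac{x}{1-t+tx},\qquad x>0.\tag{2.4}$$
It implies $R_B(0)\le(\|B\|^2+\|B^\dagger\|^2)/2$. Now average (2.4) over the Beta$(s,1-s)$ law. Under this law $t$ has mean $s$, and $(1-t+tx)^{-1}$ has mean $x^{-s}$. We obtain
$$\frac{x^{1-s}-x}{1-x}=s-\int_0^1\kappa_s(t)\frac{1-x}{1-t+tx}\,dt,\qquad \kappa_s(t)=\frac{\sin\pi s}{\pi}\,t^s(1-t)^{1-s}.$$
Subtract the case $s=1/4$ from the case $s=1/3$, and do the same after differentiating in $s$. With $\phi_0=\kappa_{1/3}-\kappa_{1/4}$ and $\phi_1=\partial_s\kappa_{1/3}-\partial_s\kappa_{1/4}$, this gives
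$$f_0(K)B=\frac B{12}-\int_0^1\phi_0\,q_B\,dt,\qquad f_1(K)B=-\int_0^1\phi_1\,q_B\,dt,\tag{2.5}$$
where
$$f_0(\nu)=\frac{e^{-2\nu/3}-e^{-3\nu/4}}{1-e^{-\nu}}>0,\qquad f_1(\nu)=\nu f_0(\nu).$$
Both functions are smooth and bounded, and so are their derivatives.

The commutation relations give
$$Ka_j=-\sum_kT_{jk}a_k-\sum_kV_{jk}(N_ka_j+a_jN_k).\tag{2.6}$$
Fix $j$. List the $3p$ *regressors* $a_k,\ ia_k,\ N_ka_j+a_jN_k$ as $(B_b)$, and list their real coefficients $\operatorname{Re}T_{jk},\ \operatorname{Im}T_{jk},\ V_{jk}$ as $\beta_j$. Coordinates with $k=j$ are *on-site*, and the others are *off-site*. Applying $f_0(K)$ to (2.6) yields the exact normal equations
$$\Gamma_j\beta_j+z_j=0,\qquad(\Gamma_j)_{bb'}=\operatorname{Re}\langle B_b,f_0(K)B_{b'}\rangle,\qquad (z_j)_b=\operatorname{Re}\langle B_b,f_1(K)a_j\rangle.\tag{2.7}$$
By (2.5), both $\Gamma_j$ and $z_j$ can be computed from solutions of (2.3) and expectations in $\rho$.

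### 2.2 Estimation by the Lasso

On each copy we measure every mode in an independent, uniformly random quadrature. Lemma A.2 converts the outcomes into estimates $\hat{\mathbb E}P$ for units $P$. A product of units is a unit or zero, so finite sums of such products are estimated term by term.

Define the size and the weight of a unit by
$$s(P)=\sum_{j\in A}\big(1+\max(\mu_j,\mu'_j)\big),\qquad w(P)=\prod_{j\in A}eM\exp\big(\gamma|\mu_j-\mu_j'|-\gamma\min(\mu_j,\mu_j')\big).$$
Each regressor has an expansion $B=\sum_PB_PP$ in units on its one or two modes. The weights in this expansion decay geometrically. Hence there is a known constant $\Lambda\ge1$ such that
$$\sum_P|B_P|\,w(P)\,s(P)^2\le\Lambda.\tag{2.8}$$
Fix a number of stages $L$, and let $\tilde B$ retain the units of size at most $L/\gamma$.

We fit $q(t)=\sum_Pq_P(t)P$, where the $q_P$ are complex polynomials with norm $\|q_P\|_*^2=\int_0^1t(1-t)|q_P|^2dt$. The score of $P$ is
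$$g_P(t)=\langle P,G_tq-(1-\Delta)\tilde B\rangle=(1-t)\mathbb E(P^\dagger q)+t\,\mathbb E(qP^\dagger)-\mathbb E[P^\dagger,\tilde B],\tag{2.9}$$
and $\hat g_P$ is its sample version. We use the group Lasso penalty $2\sum_P\lambda_P\|q_P\|_*$ of Yuan and Lin (2006), with coordinate descent along a decreasing sequence of penalties. Put $\tau=e^{-C_0L}$ for a large constant $C_0$. The algorithm is as follows.

1. Take a regressor $B$. Start from $q=0$ and an empty active set $\mathcal P$, and run stages $\ell=1,\dots,L$.
2. At stage $\ell$, set $\lambda_P=\Lambda e^{-\ell}w(P)$. A unit is a *candidate* if $s(P)\le\ell/\gamma$ and at most one of its modes lies outside the supports of $B$ and of the members of $\mathcal P$.
3. For a candidate $P$, compute $v_P=q_P-\hat g_P$ and $q_P^+=(1-\lambda_P/\|v_P\|_*)_+\,v_P$. It *qualifies* if $\|q_P^+-q_P\|_*>\tau$, or if $P\in\mathcal P$ and $\|q_P^+-q_P\|_*>\tau^3$.
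4. While some candidate qualifies, replace its $q_P$ by $q_P^+$, add it to $\mathcal P$, and recompute the candidates and scores. When none qualifies, the stage ends.
5. Repeat steps 1–4 for every regressor. Insert the fitted functions, the operators $\tilde B$, and $\hat{\mathbb E}$ into (2.5) and (2.7). This gives $\hat\Gamma_j$ and $\hat z_j$.
6. For a tolerance $\eta$, return a solution $\hat\beta_j$ of the linear program
$$\min\|\beta_{\rm off}\|_1\quad\text{subject to}\quad\|\beta\|_1\le2J,\qquad\|\hat\Gamma_j\beta+\hat z_j\|_\infty\le(2J+1)\eta.\tag{2.10}$$

The last step is a Dantzig selector (Candès and Tao, 2007).

### 2.3 Comparison with Alternative Approaches

One could cut off the occupation numbers and apply a result for finite-dimensional spins. To keep the state close to $\rho$, the cutoff must grow with $p$. The norms of the local terms then grow too, and the low-temperature bounds cited above are at least exponential in those norms. Light-cone arguments also need care, since bosonic systems need not have a finite propagation speed (Eisert and Gross, 2009).

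Our proof uses the optimality conditions of the Lasso instead, in two ways. The score of every candidate is bounded by its penalty, and this controls the hopping terms. The score of an active unit is also a negative multiple of its coefficient. This cancels the interaction energy within the unit, which grows quadratically in its size. What remains grows linearly, so stage $\ell$ removes a fraction $c/\ell$ of the objective. The divergence of $\sum1/\ell$ then plays the role it has in Carleman's criterion for Jacobi matrices.

Several ingredients have close relatives. Quadratic problems like (2.3) appear in the variational formula of Kosaki (1986), and the loss is a form of score matching (Hyvärinen, 2005). Quantum score matching is analyzed at high temperature by Dong and Leng (2026). Shukla et al. (2026) test an operator version numerically, including on a lattice field theory.

Our key inequality, Lemma A.3, is related to the entropy production formula of Bergamaschi et al. (2025) for the Gibbs sampler of Chen et al. (2023). We need it for arbitrary trial operators and prove it directly. The gradient method behind Theorem 3.3 is close in spirit to the stationarity tests of Bergamaschi (2026) and Yang (2026).

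## 3 The Nodewise Estimator in Large Bosonic Systems

In this section, we give guarantees for the coefficients and for the graph. Throughout, $p\ge2$ and $\varepsilon,\delta\in(0,1/2)$. Every exponent written $O(1)$ is an absolute constant.

### 3.1 Assumptions

**Assumption 1.** *For every $j$, $\sum_k(|T_{jk}|+|V_{jk}|)\le J$.*

**Assumption 2.** *We have $\operatorname{tr}e^{-H}<\infty$. There are $\gamma\in(0,1]$ and $M\ge1$ such that $\mathbb E\,e^{4\gamma N_A}\le M^{2|A|}$ for every set $A$.*

**Assumption 3.** *Every mode has at most $d$ neighbors, where $d\ge1$.*

In Assumption 1, $J$ is proportional to the inverse temperature and may be any constant. Assumption 3 is the usual row sparsity.

Assumption 2 bounds the particle density, and it allows long-range order. For repulsive models it holds automatically at every temperature.

**Proposition 3.1.** *Suppose that Assumption 1 holds and that $V_{jj}-\sum_{k\ne j}\max(-V_{jk},0)\ge u>0$ for all $j$. Then Assumption 2 holds with $\gamma=1$ and with $M$ depending only on $J$ and $u$.*

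This includes the ordinary repulsive Bose–Hubbard model, with complex hopping and with disorder.

### 3.2 Coefficient Estimation

Our first result concerns the estimator of Section 2.2. The tuning parameters $L$ and $\eta$ are chosen in the proofs.

**Theorem 3.1.** *Under Assumptions 1–3, there is $\kappa=\kappa(J,\gamma,M)$ such that, if*
$$n\ge\exp(C_d\,\varepsilon^{-\kappa})\log(p/\delta),$$
*then $\max_j\|\hat\beta_j-\beta_j\|_1\le\varepsilon$ with probability at least $1-\delta$. The classical running time is $\exp(C_d\,\varepsilon^{-2\kappa})\,n\,p^{O(1)}$.*

**Remarks:**

1. For qubits on a known graph of bounded degree, the first theorem of Chen et al. (2025) has the same form, $\exp(\mathrm{poly}(1/\varepsilon))\log p$. Here the terms are unbounded and the graph is unknown. Our exponent $\kappa$, however, depends on the temperature.
2. Classical running times count arithmetic operations. The one-dimensional integrals in (2.5) and Lemma A.2 do not depend on $p$ and are charged unit cost.

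### 3.3 Graph Recovery

Sparsity is not needed to estimate the couplings between distinct modes.

**Theorem 3.2.** *Under Assumptions 1–2, if $n\ge C_\varepsilon\log(p/\delta)$, then $\max_j\|(\hat\beta_j-\beta_j)_{\rm off}\|_\infty\le\varepsilon$ with probability at least $1-\delta$. The classical running time is $C_\varepsilon\,n\,p^{O(1)}$. If $|T_{jk}|+|V_{jk}|\ge7\varepsilon$ on every edge, thresholding recovers the graph exactly on the same event.*

The order $\log p$ cannot be improved by any measurement. To see this, take $H_0=\sum_jN_j^2$ and $H_k=H_0+N_1N_k$ for $2\le k\le p$. Their thermal states are diagonal, so occupation numbers are sufficient statistics. By Jensen's inequality, each has relative entropy at most $\mathbb E_{H_0}N_1N_k=O(1)$ with respect to the state of $H_0$. Fano's inequality shows that identifying $k$ takes $\Omega(\log p)$ copies.

### 3.4 Polynomial Dependence on the Accuracy

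Now suppose that the learner can test whether a mode holds at most a given number of particles and, if it does, transfer its state to a register of qubits. The regression (2.3) can then be solved more accurately, while (2.7) and (2.10) stay the same.

**Theorem 3.3.** *Under Assumptions 1–3, a quantum algorithm returns estimates with $\max_j\|\hat\beta_j-\beta_j\|_1\le\varepsilon$, with probability at least $1-\delta$. The number of copies and the running time are at most $C_d\,(p/\varepsilon)^{O(1)}\log(1/\delta)$.*

This is the analogue, for interacting bosons, of the polynomial-time theorem of Bakshi et al. (2024). The temperature enters only through $C_d$.

## 4 Conclusion

We have shown that extended Bose–Hubbard Hamiltonians can be learned from their thermal states in polynomial time at every temperature, without knowledge of the graph. At fixed accuracy, single-mode measurements on logarithmically many copies suffice. The constants are large, and we make no claim about practical sample sizes. It remains open whether the rate $\varepsilon^{-2}\log p$ is attainable, and whether the method extends to interactions that are not diagonal in the occupation numbers.

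## Appendix

### A.1 Units and measurements

A *word* is a product of operators $a_j$ and $a_j^\dagger$.

**Lemma A.1.** *Under Assumptions 1–2, the following hold for every unit $P$.*

*(i) We have $e^{-\gamma s(P)}\le w(P)\le(eM)^{s(P)}$ and $\max(\|P\|,\|P^\dagger\|)\le\min\{1,\,w(P)e^{-\gamma s(P)}\}$.*

*(ii) We have $KP=\omega_PP+\sum_{P'}c_{PP'}P'$, where $\omega_P$ is real, each $P'$ has at most one mode outside the support of $P$, and*
$$|\omega_P|\le Cs(P)^2,\qquad\sum_{P'}|c_{PP'}|\,w(P')\le C\,s(P)\,w(P).$$

*(iii) If $X$ is a word of length $m$, then $\|X\|\le C_m$ and $\|XP\|\le C_{m,s(P)}$.*

*Proof.* (i) The bounds on $w$ follow from its definition. The number $\|P\|^2$ is the probability of the occupation pattern $\mu'$ on $A$. By Markov's inequality it is at most $M^{2|A|}e^{-4\gamma\sum\mu_j'}$. The same holds for $P^\dagger$ with $\mu$ in place of $\mu'$. Finally,
$$w(P)e^{-\gamma s(P)}=\prod_{j\in A}e^{1-\gamma}Me^{-2\gamma\min(\mu_j,\mu'_j)}.$$

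(ii) Put $s_j=1+\max(\mu_j,\mu_j')$. Terms of $H$ with no index in $A$ commute with $P$. The $V$ terms with both indices in $A$ contribute $\omega_PP$, where $\omega_P=\sum_{j,k\in A}V_{jk}(\mu_j\mu_k-\mu'_j\mu'_k)$.

For a hopping term, expand the two products in the commutator separately. On a mode $j\in A$, multiplication by $a_j$ or $a_j^\dagger$ moves one label by one. This gives a factor at most $\sqrt{s_j}$ and multiplies the weight by at most $e^{2\gamma}$. Multiplication by $N_j$ gives a factor at most $s_j$. For a $V$ term with $j\in A$ and $k\notin A$, we have $[N_jN_k,P]=(\mu_j-\mu_j')PN_k$.

On a mode $k\notin A$, insert $a_k=\sum_m\sqrt m\,|m-1\rangle\langle m|$, its adjoint, or $N_k=\sum_m m|m\rangle\langle m|$. Each has weighted coefficient sum at most $C\sum_m me^{-\gamma m}\le C$. Thus the pair $(j,k)$ contributes at most
$$C(|T_{jk}|+|V_{jk}|)\,w(P)\sum_{l\in\{j,k\}\cap A}s_l .$$
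Summing and using Assumption 1 proves the bound. By (i), the series converges in both norms $\|X\|$ and $\|X^\dagger\|$.

(iii) Let $A'$ be the set of modes in $X$. Then $X^\dagger X$ is diagonal and at most $(N_{A'}+m)^m$. Likewise $(XP)^\dagger XP\le(N_{A'}+m+s(P))^m$. Apply Assumption 2. ∎

The next lemma uses the homodyne estimators of D'Ariano et al. (1994).

**Lemma A.2.** *Let $\sigma\ge1$ and $0<\eta_0<1$. If $n\ge e^{C\sigma}\eta_0^{-2}\log(p/\delta)$, then with probability at least $1-\delta$ we have $|\hat{\mathbb E}P-\mathbb EP|\le\eta_0$ for all units of size at most $\sigma$.*

*Proof.* On one mode, let $x_\varphi=(e^{-i\varphi}a+e^{i\varphi}a^\dagger)/\sqrt2$, with $\varphi$ uniform on $[0,\pi)$. Weyl's inversion formula in polar coordinates says that $|\mu\rangle\langle\mu'|$ is the average over $\varphi$ of $k_{\mu\mu'}(x_\varphi,\varphi)$, where
$$k_{\mu\mu'}(y,\varphi)=\frac12\int_{\mathbb R}|r|\,\langle\mu'|e^{-irx_\varphi}|\mu\rangle\,e^{iry}\,dr .$$
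The matrix element is $\sqrt{\mu!\,\mu'!}$ times the coefficient of $\xi^{\mu'}\zeta^{\mu}$ in $\exp(-|b|^2/2+\xi\zeta+b\xi-\bar b\zeta)$, for a number $b$ with $|b|^2=r^2/2$. Cauchy's estimate at radii $\sqrt{\mu'}$ and $\sqrt\mu$ bounds it by $e^{-r^2/8+5(\mu+\mu')/2}$. Hence $|k_{\mu\mu'}|\le4e^{5(\mu+\mu')/2}$.

The product of these kernels over the support of $P$ is unbiased for $\mathbb EP$ and is bounded by $e^{5s(P)}$. Let $\hat{\mathbb E}P$ be its sample mean. There are at most $(1+p\sigma^2)^\sigma$ units of size at most $\sigma$. Hoeffding's inequality and a union bound finish the proof. ∎

### A.2 An inequality for the excess risk

Let $\mathsf S$ be the shift $(\mathsf Su)_m=u_{m+1}$ on sequences indexed by $m\ge0$. Let
$$\psi(\zeta)=4(1-\zeta^2)\operatorname{artanh}\zeta,$$
whose Taylor coefficients are absolutely summable. Write $t=\cos^2(\theta/2)$. To a response $B$ and a trial function $q$ we associate sequences $u$ and $r$ by
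$$u_0=B,\qquad\sum_{m\ge1}u_m\sin m\theta=\tfrac14\sin\theta\;q(t),\qquad r_m=2(1+\Delta)u_{m+1}-(1-\Delta)(u_m+u_{m+2}).\tag{A.1}$$
Since $2(1+\Delta)-2(1-\Delta)\cos\theta=4G_t$, we have
$$\sum_{m\ge0}r_m\sin(m+1)\theta=\sin\theta\,\big(G_tq-(1-\Delta)B\big).\tag{A.2}$$

**Lemma A.3.** *Suppose that the $u_m$ lie in a finite-dimensional space of admissible operators and decay geometrically. Then*
$$4R_B(q)\le\operatorname{Re}\sum_{m\ge0}\Big\langle\big(\psi(\mathsf S)u-K(1-\mathsf S^2)u\big)_m,\;r_m\Big\rangle.\tag{A.3}$$

*Proof.* The right side converges absolutely, by (2.2) and the Cauchy–Schwarz inequality. It therefore suffices to treat one matrix entry. Then $K$ is a real number $\nu$, and $\Delta=x=e^{-\nu}$.

Put $z=\tanh(\nu/4)$ and $b=(1+\sqrt x)^2$. Then $bz=1-x$ and $b(1+z^2)=2(1+x)$, so $r=b(\mathsf S-z)(1-z\mathsf S)u$. Define
$$F(\zeta)=\frac{(1-\zeta^2)(4\operatorname{artanh}\zeta-\nu)}{b(\zeta-z)(1-z\zeta)} .$$
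The numerator vanishes at $z\in(-1,1)$. Hence $F$ has real, absolutely summable Taylor coefficients, and the first argument in (A.3) is $F(\mathsf S)r$.

For $\zeta=e^{i\theta}$ we have
$$b(\zeta-z)(1-z\zeta)=4\zeta G_t,\qquad1-\zeta^2=-2i\zeta\sin\theta,\qquad\operatorname{Im}(4\operatorname{artanh}\zeta)=\pi\operatorname{sign}(\sin\theta).$$
Therefore $\operatorname{Re}F(e^{i\theta})=2\pi|\sin\theta|/(4G_t)$. Put $\hat r(\theta)=\sum_m r_me^{im\theta}$. By Parseval's identity, the right side of (A.3) equals
$$\int_0^\pi\frac{\sin\theta}{4G_t}\big(|\hat r(\theta)|^2+|\hat r(-\theta)|^2\big)\,d\theta .$$
By (A.2), the sum in parentheses is at least $2\sin^2\theta\;G_t^2\,|q-q_B|^2$. Substituting $\sin^2\theta=4t(1-t)$ and $\sin\theta\,d\theta=-2\,dt$ proves (A.3). ∎

For a scalar polynomial $h$, define a finitely supported sequence $y(h)$ by $y_0=0$ and $\sum_m y_m\sin m\theta=\frac14\sin\theta\,h(t)$. Put
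$$\mathcal H(h,g)=4\sum_{m\ge0}\overline{\big((1-\mathsf S^2)y(h)\big)_m}\;y_{m+1}(g),\qquad\mathcal L(h,g)=4\sum_{m\ge0}\overline{\big(\psi(\mathsf S)y(h)\big)_m}\;y_{m+1}(g).$$

**Lemma A.4.** *We have $\operatorname{Re}\mathcal H(h,h)=0$ and $\operatorname{Re}\mathcal L(h,h)\ge0$. If $h$ has degree at most $D$, then*
$$|\mathcal H(h,g)|\le C\|h\|_*\|g\|_*,\qquad|\mathcal L(h,g)|\le C\log(D+2)\|h\|_*\|g\|_*,\qquad|y_1(g)|\le\|g\|_* .$$

*Proof.* The real part of $\mathcal H(h,h)$ telescopes to $4\operatorname{Re}(\bar y_0y_1)=0$. The sign of $\operatorname{Re}\mathcal L(h,h)$ is the scalar case $\nu=0$, $u_0=0$ of (A.3). The last bound follows from $y_1(g)=\frac2\pi\int_0^1\sqrt{t(1-t)}\,g\,dt$.

Let $y^c,y^s,\hat y$ be the cosine, sine and exponential sums with coefficients $y(h)$. For $k\ge2$,
$$\int_0^\pi\cos k\theta\,\sin\theta\,d\theta=-\frac12\int_{-1}^1(1-\xi^2)\xi^{k-2}d\xi .$$
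Since $|y^c|^2-|y^s|^2=\sum_{l,m}\bar y_ly_m\cos(l+m)\theta$, it follows that
$$\int_0^\pi\big(|y^c|^2-|y^s|^2\big)\sin\theta\,d\theta=-\frac12\int_{-1}^1(1-\xi^2)\Big|\sum_{m\ge1}y_m\xi^{m-1}\Big|^2d\xi\le0 .$$
Consequently
$$\int_{-\pi}^\pi|\hat y|^2|\sin\theta|\,d\theta\le4\int_0^\pi|y^s|^2\sin\theta\,d\theta=2\|h\|_*^2 .$$

By Parseval's identity, each form is an integral of $\overline{\hat y(h)}\,\hat y(g)$ against a multiplier. For $\mathcal H$, the multiplier has modulus at most $C|\sin\theta|$. For $\mathcal L$, we may truncate the series of artanh at degree $D+1$, because higher powers of $\mathsf S$ annihilate $y(h)$. The multiplier then has modulus at most $C\log(D+2)|\sin\theta|$. Apply the Cauchy–Schwarz inequality. ∎

### A.3 Convergence of the nodewise Lasso

**Theorem A.1.** *Suppose that Assumptions 1–2 hold and that $C_0$ is large enough. Suppose that the expectations of all units of size at most $2L/\gamma$ are estimated within $\eta_0=\tau^3e^{-2L}/(12\Lambda)$. Then steps 1–4 take time $e^{CL^2}np$, and their output satisfies $R_{\tilde B}(q)\le CL^{-c}$ and $\sum_P\|q_P\|_*\le\Lambda e^{2L}$.*

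*Proof.* Write $R=R_{\tilde B}$, $\Pi=\sum_P\lambda_P\|q_P\|_*$, and $\Psi=R+2\Pi$. Initially $\Psi\le\Lambda^2$, by (2.4), (2.8) and Lemma A.1(i). Every candidate has $\lambda_P\ge\Lambda e^{-2L}\ge2\tau$.

*Step 1: descent.* As long as $\Psi\le\Lambda^2$, we have $\sum\|q_P\|_*\le\Lambda e^{2L}$. Also $\sum|\tilde B_P|\le\Lambda e^L$. So every candidate satisfies
$$\|\hat g_P-g_P\|_*\le3\Lambda e^{2L}\eta_0=\tau^3/4 .$$
Since $\langle P,G_tP\rangle\le1$, adding $hP$ to $q$ increases $R$ by at most $2\operatorname{Re}(h,g_P)_*+\|h\|_*^2$. Here $(\cdot,\cdot)_*$ is the inner product of $\|\cdot\|_*$. The increment $h=q_P^+-q_P$ minimizes
$$2\operatorname{Re}(h,\hat g_P)_*+\|h\|_*^2+2\lambda_P\|q_P+h\|_* .$$
By strong convexity, the minimum lies at least $\|h\|_*^2$ below the value at zero. Each update therefore lowers $\Psi$ by at least $\|h\|_*^2-\tau^3\|h\|_*/2\ge\|h\|_*^2/2$. Passing to the next stage does not increase $\Psi$, so $\Psi\le\Lambda^2$ throughout.

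It follows that there are at most $2\Lambda^2\tau^{-6}$ updates, and that $|\mathcal P|\le2\Lambda^2\tau^{-2}$. Each update raises the largest polynomial degree by at most one. At most $e^{CL}$ modes occur in $\mathcal P$, so there are at most $e^{CL^2}p$ candidates. This gives the running time.

*Step 2: optimality conditions.* Consider the end of stage $\ell$. For a candidate, write $q_P^+=\alpha_Pv_P$ with $\alpha_P\in[0,1]$. Then $\|(1-\alpha_P)v_P\|_*\le\lambda_P$, and
$$\hat g_P+(1-\alpha_P)v_P=q_P-\alpha_Pv_P .$$
No candidate qualifies, so every candidate satisfies
$$\|g_P\|_*\le2\lambda_P.\tag{A.4}$$
For $P\in\mathcal P$ we have, more precisely,
$$\|q_P-\alpha_Pv_P\|_*\le\tau^3,\qquad\|g_P+(1-\alpha_P)v_P\|_*\le2\tau^3.\tag{A.5}$$
The bound (A.4) also holds for every unit with $s(P)>\ell/\gamma$. Indeed, the Cauchy–Schwarz inequality and Lemma A.1(i) give $\|g_P\|_*\le\sqrt R\,w(P)e^{-\gamma s(P)}\le\lambda_P$. Thus (A.4) holds for all units in the expansions of $K\tilde B$ and of $KP$, $P\in\mathcal P$.

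*Step 3: the risk is bounded by the penalty.* In (A.1) we have $u_m=\sum_Py_m(q_P)P$ for $m\ge1$. By (A.2) and (2.9), $\langle P',r_m\rangle=4y_{m+1}(g_{P'})$ for every unit $P'$. Lemma A.3 and Lemma A.1(ii) now give
$$4R\le-\operatorname{Re}\langle K\tilde B,r_0\rangle+\sum_{P\in\mathcal P}\operatorname{Re}\mathcal B_P(q_P,g_P)-\operatorname{Re}\sum_{P\in\mathcal P}\sum_{P'}\overline{c_{PP'}}\,\mathcal H(q_P,g_{P'}),$$
where $\mathcal B_P=\mathcal L-\omega_P\mathcal H$.

By (2.8), (A.4) and Lemmas A.1 and A.4, the first term is at most $Ce^{-\ell}$. In the same way, the third is at most
$$C\sum_{P\in\mathcal P}s(P)\lambda_P\|q_P\|_*\le C\ell\,\Pi .$$

For the second term, Lemma A.4 gives $\operatorname{Re}\mathcal B_P\big(\alpha_Pv_P,-(1-\alpha_P)v_P\big)\le0$, whatever the real number $\omega_P$ is. On the polynomials that occur, $\mathcal B_P$ has norm at most $C(\log(1/\tau)+L^2)$. By (A.5), the second term is therefore at most
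$$C\big(\log(1/\tau)+L^2\big)\,\tau^3\sum_{P\in\mathcal P}\big(\|q_P\|_*+\lambda_P\big)\le C\big(\log(1/\tau)+L^2\big)\,\tau\,e^{CL}.$$
The constants in this display do not depend on $C_0$. So the bound is at most $e^{-L}$ once $C_0$ is large.

Let $\Psi_\ell$ and $\Pi_\ell$ be the values at the end of stage $\ell$. We have shown that, for a constant $C_1\ge1$,
$$\Psi_\ell\le C_1\ell\,\Pi_\ell+C_1e^{-\ell}.\tag{A.6}$$

*Step 4: recursion.* Dividing the penalties by $e$ lowers $\Psi$ by $2(1-1/e)\Pi_\ell\ge\Pi_\ell$. With $c=1/C_1$, (A.6) gives
$$\Psi_{\ell+1}\le(1-c/\ell)\Psi_\ell+e^{-\ell}.$$
Since $(1-c/\ell)(\ell+1)^c\le\ell^c$, we get $(\ell+1)^c\Psi_{\ell+1}\le\ell^c\Psi_\ell+(\ell+1)e^{-\ell}$. Summing over $\ell$ yields $R\le\Psi_L\le CL^{-c}$. ∎

### A.4 From the regression to the coefficients

Fix $j$, and write $B(v)=\sum_bv_bB_b$ for $v\in\mathbb R^{3p}$. Jensen's inequality and (2.2) give, for admissible $X\ne0$,
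$$\|X^\dagger\|^2=\langle X,e^{-K}X\rangle\ge\|X\|^2\exp\big(-\langle X,KX\rangle/\|X\|^2\big).\tag{A.7}$$

**Lemma A.5.** *Suppose that Assumptions 1–2 hold, that $\|v\|_1\le1$, and that $\alpha>0$.*

*(i) If $\|v_{\rm off}\|_\infty\ge\alpha$, then $\|B(v)\|\ge c_\alpha$.*

*(ii) We have $\|v_{\rm on}\|_1\le C(\|B(v)\|+\|v_{\rm off}\|_1)$.*

*(iii) If $\|B(v)\|\ge\alpha$, then $v'\Gamma_jv\ge c_\alpha$.*

*Proof.* We first show that every pattern $\mu$ on one or two modes, with entries at most $2$, has probability at least $c$. By Assumption 2, some pattern $\mu'$ on these modes has entries at most $C$ and probability at least $c$. Apply (A.7) to $X=|\mu\rangle\langle\mu'|$. Here $\|KX\|\le C$ by Lemma A.1, and $\|X^\dagger\|^2$ is the probability of $\mu$.

(i) Let $Y=B(v)$, and let $U$ be a unit of size at most $2$. We use Gaussian filtering, as in Chen et al. (2025). For $\sigma>0$, put $U_\sigma=e^{-\sigma^2K^2/2}U$. Then $\|U-U_\sigma\|\le\sigma\|KU\|\le C\sigma$. Moreover $U_\sigma\rho^{1/2}=\rho^{1/2}U'$, where
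$$U'=e^{1/(8\sigma^2)}\,e^{-\sigma^2(K-\nu_0)^2/2}\,U,\qquad\nu_0=1/(2\sigma^2).$$
The Gaussian factor acts as an average of unitary conjugations multiplied by phases. So $U'$ has operator norm at most $e^{1/(8\sigma^2)}$, and $\|YU_\sigma\|\le e^{1/(8\sigma^2)}\|Y\|$. All these operators preserve the space of finite-particle vectors. By Lemma A.1(iii),
$$\|YU\|^2=\langle Y^\dagger YU,\,U-U_\sigma\rangle+\langle YU,\,YU_\sigma\rangle\le C\sigma+Ce^{1/(8\sigma^2)}\|Y\|.\tag{A.8}$$

For $k\ne j$, write $Y=xa_k+2yN_ka_j+Y'$, where $Y'$ does not act on mode $k$. With $U_{\mu\mu'}=|\mu\rangle\langle\mu'|$ on mode $k$,
$$U_{00}YU_{10}=xU_{00},\qquad U_{01}YU_{10}-U_{00}YU_{00}=2y\,U_{00}a_j .$$
Both $\|U_{00}\|$ and $\|U_{00}a_j\|$ are at least $c$, by the first paragraph. Left multiplication by a unit does not increase $\|\cdot\|$. Hence $|x|^2+|y|^2$ is at most $C$ times the right side of (A.8). Taking $\sigma$ to be a small multiple of $\alpha^2$ proves (i).

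(ii) The on-site part of $Y$ has the form $xa_j+y(2N_j+1)a_j$. Its squared norm is
$$\sum_m\Pr(N_j=m)\,m\,|x+(2m-1)y|^2\ge c\big(|x+y|^2+|x+3y|^2\big).$$
The off-site part has norm at most $C\|v_{\rm off}\|_1$.

(iii) By (2.6), its adjoint, and the Leibniz rule, $KY$ is a combination of words of length at most $5$ whose absolute coefficients sum to at most $C$. So $\|KY\|\le C$. By Markov's inequality, the entries with $|\nu|\le2C/\alpha$ carry at least half of $\|Y\|^2$. The function $f_0$ has a positive minimum on that interval, and $v'\Gamma_jv=\langle Y,f_0(K)Y\rangle$. ∎

**Lemma A.6.** *Suppose that Assumptions 1–2 hold and that every entry of $\hat\Gamma_j$ and $\hat z_j$ has error at most $\eta$. If $\eta\le c_\varepsilon$, then $\|(\hat\beta_j-\beta_j)_{\rm off}\|_\infty\le\varepsilon$. If Assumption 3 also holds, then $\|\hat\beta_j-\beta_j\|_1\le C_d\,\eta$.*

*Proof.* By (2.7), $\beta_j$ is feasible for (2.10). The difference $v=\hat\beta_j-\beta_j$ satisfies $\|v\|_1\le4J$ and $\|\Gamma_jv\|_\infty\le2(2J+1)\eta$. Hence
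$$v'\Gamma_jv\le C\eta\|v\|_1.\tag{A.9}$$
The first claim follows from Lemma A.5(i) and (iii), applied to $v/(4J)$.

Under Assumption 3, $\beta_j$ has at most $3d$ nonzero off-site coordinates. Since $\hat\beta_j$ minimizes the off-site norm, these coordinates carry at least half of $\|v_{\rm off}\|_1$. Thus $\|v_{\rm off}\|_1\le6d\|v_{\rm off}\|_\infty$.

Suppose that $v\ne0$, and put $\bar v=v/\|v\|_1$. If $\|\bar v_{\rm off}\|_1$ is below a small constant, Lemma A.5(ii) gives $\|B(\bar v)\|\ge c$. Otherwise, Lemma A.5(i) gives $\|B(\bar v)\|\ge c_d$. In both cases part (iii) yields $v'\Gamma_jv\ge c_d\|v\|_1^2$. Combine this with (A.9). ∎

We also need the error of plugging a trial function into (2.5). For $m=0,1$, the integral $\int_0^1\phi_m^2\,t^{-1}(1-t)^{-2}dt$ is finite, because $1/4$ and $1/3$ lie in $(0,1/2)$. Since $G_t\ge1-t$, the Cauchy–Schwarz inequality gives
$$\Big\|\int_0^1\phi_m\,(q-q_{\tilde B})\,dt\Big\|\le C\sqrt{R_{\tilde B}(q)} .$$
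The functions $f_0$ and $f_1$ are bounded. So, apart from sampling error, the entries of $\hat\Gamma_j$ and $\hat z_j$ have error at most
$$C\max_B\Big(\|B-\tilde B\|+\sqrt{R_{\tilde B}(q)}\Big),\tag{A.10}$$
where the maximum runs over the regressors and their fitted functions.

### A.5 Proofs of the main results

**Proof of Theorems 3.1 and 3.2.** Apply Lemma A.2 with $\sigma=2L/\gamma$ and the $\eta_0$ of Theorem A.1. This requires $n\ge e^{CL}\log(p/\delta)$. The resulting event covers all units of that size, so the adaptive choice of units is harmless.

By (2.8) and Lemma A.1(i), $\|B-\tilde B\|\le\Lambda e^{-L}$. The sampling error in step 5 is at most $Ce^{3L}\eta_0\le Ce^{-L}$. By Theorem A.1 and (A.10), Lemma A.6 applies with $\eta=CL^{-c}$, after adjusting $c$.

For Theorem 3.1, take $\kappa=1/c$ and $L=\lceil C_d\,\varepsilon^{-\kappa}\rceil$. For Theorem 3.2, take $L$ so large that $\eta\le c_\varepsilon$. Declare an edge when the absolute values of its three estimated coordinates sum to more than $3\varepsilon$.

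There are $O(p^2)$ regressions, $O(p^3)$ matrix entries, and $p$ linear programs with $O(p)$ variables and constraints. The entries of these programs can be rounded to a precision of order $\eta$. This gives the running times. ∎

**Proof of Theorem 3.3.** By Lemma A.6, it suffices to estimate the entries in (2.7) within $C\eta$, where $\eta=c_d\,\varepsilon$. Below, "polynomial" means at most $C(p/\eta)^{O(1)}$.

Let $\Pi_*$ project onto total particle number at most $N_*=\lceil C(p+\log(1/\eta))\rceil$. Fix a regressor $B$, and now put $\tilde B=B\Pi_*$. Since $B$ lowers the particle number, $\tilde B=\Pi_*\tilde B\Pi_*$. Assumption 2 gives
$$\|B-\tilde B\|^2\le\|B^\dagger B\|\,\|1-\Pi_*\|\le CM^pe^{-2\gamma N_*}\le\eta^2 .$$

Write $H=\sum_b\vartheta_bQ_b$. The vector $\vartheta$ lists the real parameters in (2.1), of which there are at most $2p^2$, each in $[-J,J]$. For a trial vector $\vartheta'$ in this box, let $H'$ be its Hamiltonian and let $K'=[H',\cdot\,]$. Decompose $\tilde B=\sum_\omega B_\omega$ into eigenvectors of $K'$. The sum is finite, and $|\omega|\le\Omega$ for a polynomial bound $\Omega\ge1$.

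Take the trial function
$$q_{\vartheta'}(t)=(1-t+te^{-K'})^{-1}(1-e^{-K'})\tilde B .$$
Its sequence in (A.1) is $u_m=\sum_\omega\tanh(\omega/4)^mB_\omega$, as summing the geometric series shows. Hence $\psi(\mathsf S)u=K'(1-\mathsf S^2)u$, and Lemma A.3 gives
$$4R_{\tilde B}(q_{\vartheta'})\le\sum_b(\vartheta'_b-\vartheta_b)Z_b(\vartheta'),\qquad Z_b=\operatorname{Re}\sum_m\big\langle[Q_b,u_m-u_{m+2}],\,r_m\big\rangle.\tag{A.11}$$

We next show that $Z_b$ can be measured. Put $\zeta=\tanh(\omega/4)$ and $\zeta'=\tanh(\omega'/4)$. Summing over $m$ and using (2.2),
$$Z_b=\operatorname{Re}\sum_{\omega,\omega'}\Big(1-\zeta\tanh\frac{\omega-\omega'}4\Big)\Big\{(1+\zeta')^2\,\mathbb E\big(B_{\omega'}[Q_b,B_\omega]^\dagger\big)-(1-\zeta')^2\,\mathbb E\big([Q_b,B_\omega]^\dagger B_{\omega'}\big)\Big\}.$$
The two scalar kernels and their derivatives up to order four are bounded on $\mathbb R^2$. Multiply them by a smooth cutoff that equals one on $[-\Omega,\Omega]^2$ and is supported in $(-2\Omega,2\Omega)^2$. Their Fourier coefficients of index $(m,m')$, for period $4\Omega$, are then $O\big(\Omega^4(1+|m|+|m'|)^{-4}\big)$.

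Now $\sum_\omega e^{is\omega}B_\omega=e^{isH'}\tilde Be^{-isH'}=:\tilde B(s)$. So $Z_b$ is polynomially bounded. Up to any inverse polynomial error, it is a sum of polynomially many expectations with polynomially bounded coefficients. Each is the expectation of a product of $\tilde B(s)^\dagger$, $\tilde B(s')$ and $Q_b$, in some order, with $|s|$ and $|s'|$ polynomial.

These products are supported on the range of $\Pi_*$, which fits in $O(p\log N_*)$ qubits. On that range, $H'$, $\tilde B$ and $Q_b$ are explicit matrices with polynomial norm and polynomially many nonzero entries in each row and column. Such matrices, their products, and the evolutions $e^{isH'}$ can be block-encoded to inverse polynomial error with polynomial normalization and cost (Gilyén et al., 2019). We apply the Hadamard test, recording zero when a copy falls outside the range of $\Pi_*$. This estimates $Z_b$ to any inverse polynomial accuracy at polynomial cost.

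Run $I$ steps of projected gradient descent on the box, with directions $-\hat Z(\vartheta^{(i)})$ estimated from fresh copies. Let $D_0$ be the diameter of the box and let $Z_0$ bound $\|\hat Z\|_2$. With step size $D_0/(Z_0\sqrt I)$, telescoping $\|\vartheta^{(i)}-\vartheta\|_2^2$ as in Zinkevich (2003) gives
$$\frac1I\sum_{i=1}^I\hat Z(\vartheta^{(i)})'(\vartheta^{(i)}-\vartheta)\le\frac{D_0Z_0}{\sqrt I}.$$
Let $\bar q$ be the average of the functions $q_{\vartheta^{(i)}}$. By (A.11) and convexity, $R_{\tilde B}(\bar q)\le\eta^2$ for a polynomial $I$ and a polynomial measurement accuracy.

Inserting $\bar q$ in (2.5) produces the averages of $f_0(K')\tilde B$ and $f_1(K')\tilde B$ over the iterates. Their inner products with the truncated regressors are measured by the same Fourier method in one variable. By (A.10), all entries have error at most $C\eta$. Hoeffding's inequality and a union bound over the polynomially many estimates give failure probability at most $\delta$. ∎

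**Proof of Proposition 3.1.** Here constants depend only on $J$ and $u$. On the sector with $N$ particles, $H\ge uN^2/p-JN$. So $\rho$ exists and has all moments.

We first bound the density. Applying (A.7) to $a_j$ gives $\langle a_j,Ka_j\rangle\ge-1$, because $\|a_j^\dagger\|^2=\|a_j\|^2+1$. Choose $j$ to maximize $\mathbb EN_j^2$, and call the maximum $m^2$. By (2.6),
$$2um^2\le2\sum_kV_{jk}\,\mathbb EN_jN_k\le1+\sum_k|T_{jk}|\,|\mathbb Ea_j^\dagger a_k|+V_{jj}\,\mathbb EN_j\le1+Jm .$$
Hence $\mathbb EN_k\le C$ for all $k$.

Now fix $A$ and work in one sector. The matrix $Y(s)=e^{4sN_A}e^{-sH}$ solves $Y'=W(s)Y$, where $W(s)=4N_A-e^{4sN_A}He^{-4sN_A}$. Conjugation changes only the hopping terms across the boundary of $A$, and it multiplies their Hermitian part by $\cosh4s$. So, for $0\le s\le1$, the Hermitian part of $W(s)$ is at most $-H+\Phi$, where
$$\Phi=4N_A+\cosh(4)\sum_{j\in A,\,k\notin A}|T_{jk}|(N_j+N_k).$$
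We have $\Phi=\sum_k\varphi_kN_k$, with $0\le\varphi_k\le C$ and $\sum_k\varphi_k\le C|A|$.

Write $Y(1)$ as a limit of ordered products of $l$ factors $e^{W(s)/l}$. For any matrix $X$, every unitarily invariant norm of $e^X$ is at most that of $e^{(X+X^\dagger)/2}$ (Bhatia, 1997, Theorem IX.3.1). Each factor therefore has Schatten $l$-norm at most $(\operatorname{tr}e^{-H+\Phi})^{1/l}$. Hölder's inequality gives
$$\operatorname{tr}\big(e^{4N_A}e^{-H}\big)\le\operatorname{tr}e^{-H+\Phi}.$$
Sum this over the sectors.

Let $\mathbb E'$ denote expectation in the thermal state of $H-\Phi$. The Peierls–Bogoliubov inequality in each sector, followed by Jensen's inequality over the sectors, gives $\operatorname{tr}e^{-H}\ge e^{-\mathbb E'\Phi}\operatorname{tr}e^{-H+\Phi}$. The Hamiltonian $H-\Phi$ satisfies the hypotheses of the proposition with $J+C$ in place of $J$. The density bound thus gives $\mathbb E'\Phi\le C|A|$, and so $\mathbb Ee^{4N_A}\le e^{C|A|}$. ∎
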